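# Certifying Sample Quality in Intractable Normalizing Function Problems without Mixing Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian algorithms for models with intractable normalizing functions rely on an auxiliary sampler for the model. Existing diagnostics for these algorithms rely on one too, so they can endorse a wrong answer when that sampler fails to mix. We remove this circularity for exponential families with bounded statistics and log-concave priors, in any dimension. We give a polynomial-time procedure that returns an approximate posterior and either passes it or raises an alarm. Suppose the data come from the Bayesian model. Then, up to any chosen tolerance and with no mixing assumption, the expected total variation error given a pass is at most the probability of an alarm. Likewise, the probability that the procedure passes and a $1-\alpha$ credible set misses the parameter is at most $\alpha$. When the auxiliary sampler does mix rapidly, the approximation is accurate and alarms are rare. Unless NP = RP, the total variation guarantee is optimal among polynomial-time procedures. The proofs treat the observed data as an exact draw from the model and use an isoperimetric inequality that needs only lower bounds on the normalizing function.

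*Keywords:* Annealed importance sampling, Doubly intractable distributions, Localization lemma, Markov chain Monte Carlo, Sample quality measure

## 1 Introduction

Ising and Potts models, exponential random graph models and Boltzmann machines have likelihoods $f(x\mid\theta)=h(x\mid\theta)/c(\theta)$ in which $c(\theta)$ cannot be evaluated. Bayesian algorithms avoid $c(\theta)$ by simulating auxiliary data from the model. Exact simulation is seldom affordable, so practical algorithms substitute a finite run of a Markov chain (Liang, 2010; Alquier et al., 2016). They are then asymptotically inexact, and the user needs to know how far their output is from the posterior $\pi(\theta\mid x)$.

Kang, Hughes and Haran (2021) proposed two diagnostics for this purpose, and these are the tools presented in the recent review of Haran et al. (2026). Both estimate the posterior score from auxiliary draws. Their justification therefore presumes that the auxiliary sampler works, which is the point in doubt. The circularity may seem unavoidable, because diagnosing the convergence of a Markov chain is computationally hard (Bhatnagar et al., 2011).

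In this article we show that it can be avoided. The observed data set is an exact draw from the model, although at an unknown parameter, and this one draw is enough to audit the auxiliary sampler. We construct an approximate posterior $Q_x$ and a diagnostic, both computable in polynomial time, such that

$$
\mathbb E\big[\|\pi(\cdot\mid X)-Q_X\|_{\rm TV}\,\mathbf 1_{\rm pass}\big]\le \mathbb P(\text{pass})\,\mathbb P(\text{alarm})+\varepsilon
$$

for data $X$ from the Bayesian model. The auxiliary Markov kernels need not even be irreducible. The procedure can thus make substantial errors only in models where it also raises alarms often. To our knowledge, this is the first guarantee on the quality of such a posterior approximation that assumes neither accurate auxiliary draws nor a bound on a mixing time.

Section 2 sets out the models and samplers, and Section 3 reviews existing diagnostics. Section 4 introduces a measure of sample quality and a diagnostic based on it, and states their guarantees. Section 5 shows that the guarantees are optimal. Section 6 gives applications and Section 7 discusses limitations. Proofs are in the appendices.

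## 2 Models and Auxiliary Samplers

Let $\mu$ be a probability measure on $\mathcal X$ and let $S:\mathcal X\to\mathbb R^d$. Put

$$
h(x\mid\theta)=e^{\theta^\top S(x)},\qquad c(\theta)=\int h(x\mid\theta)\,\mu(dx),\qquad \psi=\log c .
$$

**Assumption 1.** The statistic satisfies $\|S\|\le R$. The parameter space $\Theta$ is compact and convex, and contains a ball with centre $\theta^\circ$ and radius $r$. Its diameter and $\sup_\Theta\|\theta\|$ are at most $D$. The prior density on $\Theta$ is $p=e^{-U}$, where $U$ is convex on $\mathbb R^d$, $\|\nabla U\|\le R$, and $\nabla U$ is $R^2$-Lipschitz.

Assumption 1 is in force throughout. It allows uniform priors on boxes. The size of the problem is $B=\max\{2,d,D,R,1/r\}$. We assume that $S$, $\nabla U$ and the Euclidean projection $\Pi$ onto $\Theta$ can be evaluated.

Probabilities refer to $\theta^*\sim p$, $X\sim f(\cdot\mid\theta^*)$ and the independent randomness of the algorithms. We write $g(x)=\int_\Theta p(\theta)f(x\mid\theta)\,d\theta$ for the $\mu$-density of $X$.

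**Definition 1 (Bidirectional sampler).** For each $\theta\in\Theta$, a *forward run* produces $(Y,A)\in\mathcal X\times[-B^2,B^2]$ with law $F_\theta$. A *reverse run from $x$* produces $A'\in[-B^2,B^2]$ with law $G_\theta(x,\cdot)$. These kernels are jointly measurable and satisfy

$$
e^a F_\theta(dy,da)=h(y\mid\theta)\,\mu(dy)\,G_\theta(y,da).\tag{1}
$$

Annealed importance sampling (AIS; Neal, 2001) is the main example. Let $P_\theta$ be any Markov kernel that is reversible for $f(\cdot\mid\theta)$, such as a random-scan Gibbs update, and fix a number $m$ of stages. The forward run draws $Y_0\sim\mu$ and $Y_j\sim P_{j\theta/m}(Y_{j-1},\cdot)$ for $j=1,\dots,m$. It returns

$$
Y=Y_m,\qquad A=\frac1m\sum_{j=0}^{m-1}\theta^\top S(Y_j).
$$

The reverse run sets $Y_m=x$, draws $Y_{j-1}\sim P_{j\theta/m}(Y_j,\cdot)$, and returns the same average. Applying detailed balance once at each stage gives (1). This holds for every $m$, however slowly the kernels mix.

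## 3 The Need for Diagnostics That Do Not Trust the Auxiliary Sampler

Stein discrepancies (Gorham and Mackey, 2017) compare a sample with the posterior score $S(x)-\nabla\psi(\theta)-\nabla U(\theta)$. The diagnostics of Kang et al. (2021) estimate $\nabla\psi$ from auxiliary draws. If those draws miss a mode of the model, the algorithm and the diagnostic can share the same error.

For example, let $\mu$ be uniform on $\{0,1\}^k$, and let $S=k\log 2$ at one configuration and $S=0$ elsewhere. Take the prior uniform on $[2,3]$. With probability tending to one, the data are the special configuration, and the posterior is then nearly the prior. Gibbs samplers started at random do not find that configuration in polynomial time, so they report $\nabla\psi=0$. The estimated score is then exactly that of the density proportional to $2^{k\theta}$, whose total variation distance from the posterior tends to one.

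Other approaches need information that we lack. Perturbation bounds (Alquier et al., 2016) require the error of the auxiliary sampler as an input. Bidirectional Monte Carlo (Grosse et al., 2016) bounds the error of AIS by running it backwards from an exact draw at a known target. It is therefore applied to simulated data, and here exact simulation is the original difficulty. Cusumano-Towner and Mansinghka (2017) compare with a gold standard. Tests of the type of Besag and Clifford (1989) are valid without mixing (see also Dombowsky et al., 2026), but they do not assess a posterior approximation.

The closest idea to ours is due to Burda et al. (2015). They run AIS backwards from observed data to estimate the likelihood under the output law of the forward run. We use their identity in Appendix B. As they point out, it does not guarantee a bound for the original model. Our task is to pass from that surrogate model to the true posterior, including regions of $\Theta$ that the algorithm never visits.

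## 4 Bidirectional Diagnostics

We first bound the posterior in terms of an arbitrary candidate distribution. We then construct a candidate for which the bound can be checked in polynomial time.

### 4.1 A General Measure of Sample Quality

Fix $\tau>0$. A *jittered run at $\theta\in\mathbb R^d$* draws $\xi\sim N(0,I_d)$ and runs the sampler at $\zeta=\Pi(\theta+\tau\xi)$. For jittered runs define

$$
\ell(\theta)=\mathbb E A,\qquad \ell_x(\theta)=\mathbb E A',\qquad \bar S(\theta)=\mathbb E S(Y).
$$

These are Gaussian convolutions of bounded functions. They are therefore smooth, and $\nabla\ell(\theta)=\mathbb E(A\xi)/\tau$. The approximate score is $\tilde u=S(x)-\bar S-\nabla U$.

**Definition 2 (Bidirectional discrepancy).** Let $Q$ be a distribution on $\mathbb R^d$ whose density $q$ has an integrable weak gradient. Define

$$
\begin{aligned}
\Delta(Q,x)={}&D\int_\Theta\|\nabla q-q\tilde u\|\,d\theta+D\int_\Theta\|\nabla\ell-\bar S\|\,dQ\\
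&+\int_\Theta(\ell_x-\ell)_+\,dQ+Q(\Theta^c)+2R\tau\sqrt d .
\end{aligned}
$$

The first term compares the score of $Q$ with the approximate score. The second compares two estimates of $\nabla\psi$. The third compares reverse runs from the data with forward runs. No term involves $c(\theta)$ or an exact auxiliary draw.

**Theorem 1.** *For every bidirectional sampler and every $\tau>0$ there is a function $L:\mathcal X\to(0,\infty)$ with $\mathbb E L(X)=1$ such that, for all $x$, all $Q$ as in Definition 2 and all Borel sets $E$,*

$$
\{1-\Delta(Q,x)\}\,\pi(E\mid x)\le L(x)\,\{Q(E)+\Delta(Q,x)\}.
$$

Theorem 1 is proved in Appendix B, using the isoperimetric inequality of Appendix A. A small discrepancy forces $Q$ to cover the whole posterior, up to the factor $L(x)$. That factor has mean one in every dimension and does not depend on $Q$.

### 4.2 A Polynomial-Time Diagnostic

Our candidate is the law of a noisy Langevin algorithm (Alquier et al., 2016), confined by a quadratic penalty as in Brosse et al. (2017). Let $1/\tau$ be an integer and set

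$$
\Lambda=b=\tau^{-3},\qquad \gamma=\tau^{7},\qquad N=\tau^{-9},\qquad n=\tau^{-5}.
$$

Draw $\theta_0\sim N(\theta^\circ,I_d/\Lambda)$. For $k=0,\dots,N-1$, make $b$ independent jittered forward runs at $\theta_{k\gamma}$, with outputs $Y_1,\dots,Y_b$. For $k\gamma\le t\le(k+1)\gamma$ put

$$
\begin{aligned}
H_k&=\Lambda(\theta_{k\gamma}-\Pi\theta_{k\gamma})+\nabla U(\theta_{k\gamma})-S(x)+\frac1b\sum_{j=1}^bS(Y_j),\\
\theta_t&=\theta_{k\gamma}-(t-k\gamma)H_k+\sqrt2\,(Z_t-Z_{k\gamma}),
\end{aligned}
$$

where $Z$ is a standard Brownian motion. Return $\theta_T$, with $T$ uniform on $[0,N\gamma]$. Let $Q_x$ be its law.

**Definition 3 (Bidirectional diagnostic).** Draw $\theta^{(1)},\dots,\theta^{(n)}$ independently from $Q_x$. At each $\theta^{(i)}$ make $b$ jittered forward runs $(\xi_{ij},Y_{ij},A_{ij})$ and $b$ jittered reverse runs $A'_{ij}$ from $x$, all independent. Compute

$$
\hat{\mathcal D}=\frac1n\sum_{i=1}^n\Bigg[\mathbf 1\{\theta^{(i)}\notin\Theta\}+\bigg\|\frac1b\sum_{j}\Big\{\frac{A_{ij}\xi_{ij}}\tau-S(Y_{ij})\Big\}\bigg\|^2+\bigg\{\frac1b\sum_j(A'_{ij}-A_{ij})\bigg\}_+\Bigg].
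$$

The diagnostic *passes* if $\hat{\mathcal D}\le\tau^{1/4}$ and raises an *alarm* otherwise. We write $\mathcal A$ for the event that it passes.

Given $\varepsilon\in(0,1)$, we take $1/\tau=\lceil(B/\varepsilon)^C\rceil$, where $C$ is a sufficiently large absolute constant. The number of runs is then polynomial in $B/\varepsilon$. Our main result needs no further assumption.

**Theorem 2.** *For every bidirectional sampler the following hold.*

*(i) The total variation error satisfies*

$$
\mathbb E\big[\|\pi(\cdot\mid X)-Q_X\|_{\rm TV}\,\mathbf 1_{\mathcal A}\big]\le \mathbb P(\mathcal A)\,\mathbb P(\mathcal A^c)+\varepsilon .
$$

*(ii) If the sets $\mathcal C(x)$ satisfy $Q_x\{\mathcal C(x)\}\ge1-\alpha$, then $\mathbb P\{\mathcal A,\ \theta^*\notin\mathcal C(X)\}\le\alpha+\varepsilon$.*

*(iii) Let $\delta\in(0,1)$. With probability at least $1-\delta-\varepsilon$, either there is an alarm or*

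$$
\pi(E\mid X)\le \{Q_X(E)+\varepsilon\}/\delta\quad\text{for all Borel sets }E .
$$

*(iv) Consider a sequence of independent analyses, possibly of different models, with tolerances $\varepsilon_i$. With probability at least $1-\delta-\sum_i\varepsilon_i$, the sum of the total variation errors of all analyses before the first alarm is at most $\log(1/\delta)+\sum_i\varepsilon_i$.*

The proof is in Appendices C and D. A diagnostic that always raised an alarm would also satisfy Theorem 2, so we must show that ours passes when the sampler is good.

Let $J(\theta)=\mathbb EA'-\mathbb EA$ for unjittered runs at $\theta$, with the reverse run started from an exact draw from $f(\cdot\mid\theta)$. This is the symmetrized Kullback–Leibler divergence used by Grosse et al. (2016).

**Theorem 3.** *If $J\le\tau^2$ on $\Theta$, then*

$$
\sup_x\|\pi(\cdot\mid x)-Q_x\|_{\rm TV}\le\varepsilon\qquad\text{and}\qquad \mathbb P(\mathcal A^c)\le\varepsilon .
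$$

*For AIS the condition holds if $P_{v\theta}$ has absolute spectral gap at least $\lambda$ for all $v\in[0,1]$ and $\theta\in\Theta$, and $m\ge24B^4/(\lambda\tau^2)$.*

The proof is in Appendix E. The user does not need to know $J$ or $\lambda$ in order to run the diagnostic or to rely on Theorem 2.

## 5 Comparison with Other Polynomial-Time Procedures

One might hope to replace the right side of Theorem 2(i) by $\varepsilon$. We show that the product term is necessary.

Fix a rational $a\in(0,1)$. To a Boolean formula in $k$ variables associate the following model. The measure $\mu$ is uniform on $\{0,1\}^k$. The statistic $S$ equals $k\log2$ on satisfying assignments and zero elsewhere. The prior is uniform on $[1-a/2,(3-a)/2]$. The set $E=[1-a/2,1]$ then has prior probability $a$.

Consider any randomized procedure that receives the formula and $x$, passes or raises an alarm, and supplies independent draws from some distribution $Q_x$. Call it *$\varepsilon$-responsive* if, for every unsatisfiable formula, it passes and has total variation error at most $\varepsilon$ with probability at least $1-\varepsilon$. This asks very little, since the model is then uniform for every $\theta$. Our procedure, with Gibbs updates and $m$ polynomially large, is $\varepsilon$-responsive by Theorem 3.

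**Theorem 4.** *Suppose that NP $\ne$ RP, and fix $0<\varepsilon<\min\{a,1-a\}/4$. For every $\varepsilon$-responsive polynomial-time procedure there are formulas with arbitrarily large $k$ for which, with probability at least $a-4\varepsilon$, the procedure passes while*

$$
\pi(E\mid X)\ge1-\varepsilon\qquad\text{and}\qquad Q_X(E)\le a+3\varepsilon .
$$

The proof is in Appendix F. In these models the left side of Theorem 2(i) is at least $a(1-a)-O(\varepsilon)$. For $a\ge1/2$ this is at least $\mathbb P(\mathcal A)\mathbb P(\mathcal A^c)-O(\varepsilon)$. So the bound in (i) is attained, and its worst-case value $1/4$ is optimal. Taking $a$ slightly above $\delta$ shows that the factor $1/\delta$ in (iii) is also optimal.

## 6 Applications

### 6.1 Lattice and Network Models

For the ferromagnetic Ising model with $\Theta=[0,1]$, the Swendsen–Wang kernel has an inverse polynomial spectral gap on every graph (Guo and Jerrum, 2018). Theorems 2 and 3 then both apply at polynomial cost.

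For Potts models, Boltzmann machines and exponential random graph models with polynomially bounded statistics, Gibbs samplers can mix exponentially slowly. Theorem 2 applies to them unchanged, at every temperature.

### 6.2 Many Posterior Summaries at Once

Suppose the inequality in Theorem 2(iii) holds. Then $\pi(\cdot\mid X)$ is the sum of a measure bounded by $Q_X/\delta$ and a measure of mass at most $\varepsilon/\delta$. The Cauchy–Schwarz inequality gives, simultaneously for all bounded $\phi$,

$$
|\mathbb E_\pi\phi-\mathbb E_{Q_X}\phi|\le\delta^{-1/2}\,{\rm sd}_{Q_X}(\phi)+(\varepsilon/\delta)(\sup\phi-\inf\phi).
$$

Apply this to linear combinations of $k$ bounded summaries that are uncorrelated with unit variance under $Q_X$. Apart from the $\varepsilon$ term, the root mean square error of their posterior means is at most $(k\delta)^{-1/2}$. In high dimensions, a single pass therefore certifies that most such summaries are accurate.

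### 6.3 Evaluating Other Algorithms

Let $\hat P$ be the empirical law of the output of any algorithm, such as double Metropolis–Hastings. Let $d_{\mathcal Z}$ be the integral probability metric of a class of $[0,1]$-valued functions. Then

$$
|d_{\mathcal Z}(\hat P,\pi)-d_{\mathcal Z}(\hat P,Q_X)|\le\|\pi-Q_X\|_{\rm TV}.
$$

Draws from $Q_X$ can thus serve as a gold standard whose own error is controlled by Theorem 2.

## 7 Discussion

We have shown that a doubly intractable posterior approximation can be audited without trusting the auxiliary sampler. The price is the factor $L(X)$ in Theorem 1, which accounts for modes that neither the sampler nor the data reveal. Theorem 4 shows that no efficient method avoids this price.

The results have three limitations. First, they concern data from the Bayesian model. If the density of $X$ is only known to be at most $\kappa g$, Theorem 1 holds with $\mathbb EL(X)\le\kappa$. Second, we use convexity and bounded statistics, which excludes latent variable models and the Conway–Maxwell–Poisson model. Third, the exponents in Section 4.2 were chosen to keep the proofs short and are far too large for direct use. We report no numerical experiments. Theorem 1 has explicit constants and is the natural starting point for a practical implementation.

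## Appendix A. A One-Sided Isoperimetric Inequality

When $V=W$ is convex and $\sigma=\nabla W$, the following is a form of the isoperimetric inequality of Lovász and Simonovits (1993). We need it when only affine lower bounds on $V$ are available and $W$ may be nonconvex.

**Lemma 1.** *Let $K\subset\mathbb R^d$ be a convex body of diameter at most $D$. Let $V$ and the vector field $\sigma$ be continuous, and let $W$ be continuously differentiable. Suppose that*

$$
V(y)\ge W(z)+\sigma(z)^\top(y-z)\qquad(y,z\in K).\tag{2}
$$

*Let $q$ be a probability density with an integrable weak gradient, and put*

$$
\beta=\|\nabla q+q\sigma\|+q\|\sigma-\nabla W\|,\qquad \mathcal E=\int_K\beta .
$$

*Then for all Borel functions $\phi,\omega:K\to[0,1]$,*

$$
\Big(\int_K\phi e^{-V}\Big)\Big(\int_K\omega q-D\mathcal E\Big)\le\Big(\int_K\omega e^{-W}\Big)\Big(\int_K\phi q+D\mathcal E\Big).\tag{3}
$$

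*Proof.* By approximation in $L^1$ and mollification, we may assume that $\phi,\omega$ are continuous and $q$ is smooth. Write $\nu=e^{-V}$ and $w=e^{-W}$. Taking $y=z$ in (2) gives $\nu\le w$.

*Step 1: one dimension.* This step uses only that $q$ and $W$ are locally Lipschitz in the interior of the interval $K$, that $\nu\le w$, and that (2) holds for almost every $z$. It does not use $\int q=1$.

Fix interior points $z<y$; the case $z>y$ is symmetric. Put $s=\min\{w(z),\nu(y)\}$ and $q_s=q\min\{1,s/w\}$. For almost every $v\in(z,y)$ one of two cases holds.

- If $w(v)>s$, then $q_s'=(s/w)(q'+qW')\ge-\beta$ at $v$.
- If $w(v)\le s$, then (2) gives $\sigma(v)(y-v)\le\log\{w(v)/\nu(y)\}\le0$. Hence $q_s'=q'\ge q'+q\sigma\ge-\beta$ at $v$.

Thus $q_s(z)\le q_s(y)+\mathcal E$. Since $s\le w(z)$ and $s\le\nu(y)\le w(y)$, this says that

$$
sq(z)/w(z)\le sq(y)/w(y)+\mathcal E .
$$

Multiply by $w(z)\nu(y)/s=\max\{w(z),\nu(y)\}$ and use $\nu(y)\le w(y)$ to obtain

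$$
\nu(y)q(z)\le w(z)q(y)+\mathcal E\{w(z)+\nu(y)\}.
$$

Multiplying by $\phi(y)\omega(z)$ and integrating over $K\times K$ gives (3).

*Step 2: localization.* We use Lemma 2.5 of Lovász and Simonovits (1993). It states that if $g_1,g_2$ are lower semicontinuous and integrable on $\mathbb R^d$, with positive integrals, then there are points $y_0,y_1$ and an affine function $l\ge0$ on $[0,1]$ such that

$$
\int_0^1 l(v)^{d-1}g_i\{(1-v)y_0+vy_1\}\,dv>0\qquad(i=1,2).
$$

Suppose that (3) fails. Then for some $t>0$ both

$$
g_1=\phi\nu-t\omega w\qquad\text{and}\qquad g_2=t(\omega q-D\beta)-\phi q-D\beta
$$

have positive integrals over $K$. Multiply them by $\min\{1,j\,{\rm dist}(\cdot,K^c)\}$, which is concave on $K$, with $j$ so large that the integrals stay positive. Localization now gives a segment in $K$ and a log-concave weight $e^{-\kappa}$ on it against which both integrals are positive. Hence (3) fails when every integral in it, including $\mathcal E$, is taken along the segment with this weight.

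The segment is not a point, because $\nu\le w$. Parametrize it by arclength, and let $\sigma_1$ be the component of $\sigma$ along it. By convexity of $\kappa$, the functions

$$
V+\kappa,\qquad W+\kappa,\qquad \sigma_1+\kappa',\qquad qe^{-\kappa}
$$

satisfy the conditions of Step 1. Their error density is at most $\beta e^{-\kappa}$, since the terms in $\kappa'$ cancel. This contradicts Step 1. ∎

## Appendix B. Proof of Theorem 1

Put $\eta=R\tau\sqrt d$. For a jittered run at $z\in\Theta$ we have $\|\zeta-z\|\le\tau\|\xi\|$, so $R\,\mathbb E\|\zeta-z\|\le\eta$. We draw two consequences from (1).

First, for every $y\in\mathbb R^d$,

$$
c(y)=\mathbb E\big[\exp\{A+(y-\zeta)^\top S(Y)\}\big].
$$

Jensen's inequality gives

$$
\psi(y)\ge\ell(z)+(y-z)^\top\bar S(z)-\eta .
$$

Since $U$ is convex, (2) holds on $K=\Theta$ with

$$
V(y)=U(y)-y^\top S(x)+\psi(y),\qquad W(z)=U(z)-z^\top S(x)+\ell(z)-\eta,\qquad \sigma=-\tilde u .
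$$

Here $e^{-V}=g(x)\pi(\cdot\mid x)$ and $\sigma-\nabla W=\bar S-\nabla\ell$. So $D\mathcal E$ is the sum of the first two terms of $\Delta(Q,x)$.

Second, the $\mu$-density of $Y$ under $F_\zeta$ is

$$
\tilde f(x\mid\zeta)=h(x\mid\zeta)\int e^{-a}\,G_\zeta(x,da),
$$

which is the identity of Burda et al. (2015). Therefore

$$
\tilde g(x)=\int_\Theta p(z)\,\mathbb E\tilde f\{x\mid\Pi(z+\tau\xi)\}\,dz
$$

is a positive probability density with respect to $\mu$. The function $L=\tilde g/g$ thus has $\mathbb EL(X)=1$. By Jensen's inequality,

$$
\mathbb E\tilde f(x\mid\zeta)=\mathbb E\exp\{\zeta^\top S(x)-A'\}\ge\exp\{z^\top S(x)-\eta-\ell_x(z)\}.
$$

With $\omega=\exp\{-2\eta-(\ell_x-\ell)_+\}$, it follows that $\int_\Theta\omega e^{-W}\le\tilde g(x)$. The bound $e^{-v}\ge1-v$ gives

$$
\int_\Theta\omega q-D\mathcal E\ge1-\Delta(Q,x).
$$

Apply Lemma 1 with $\phi=\mathbf 1_E$ and divide by $g(x)$. ∎

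## Appendix C. Estimates for the Langevin Algorithm

From now on, $u\lesssim v$ means $u\le B^{C_0}v$ for an absolute constant $C_0$ that does not depend on $C$. Let $\rho(\theta)={\rm dist}(\theta,\Theta)$, and let $q$ be the density of $Q_x$. For $\chi\in\{\ell,\psi\}$ put

$$
\Phi_\chi(\theta)=\tfrac12\Lambda\rho(\theta)^2+U(\theta)-\theta^\top S(x)+\chi(\theta).
$$

**Lemma 2.** *For every $x$ and every bidirectional sampler, $\int\rho^2\,dQ_x\lesssim\tau^3$. The density $q$ has an integrable weak gradient, and*

$$
\Big(\int\|\nabla q+q\nabla\Phi_\chi\|\Big)^2\lesssim\tau+\int\|\nabla\chi-\bar S\|^2\,dQ_x .
$$

*Proof.* Let $t=k\gamma+v$ with $0\le v\le\gamma$, so that $v\Lambda\le1$. The terms of $H_k$ other than the penalty have total norm at most $3R$. Using $\rho(\theta_t)\le\|\theta_t-\Pi\theta_{k\gamma}\|$ and convexity of the squared norm,

$$
\mathbb E\rho(\theta_t)^2\le(1-v\Lambda)\,\mathbb E\rho(\theta_{k\gamma})^2+v\Lambda\Big(\frac{9R^2}{\Lambda^2}+\frac{2d}\Lambda\Big).
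$$

Since $\mathbb E\rho(\theta_0)^2\le d/\Lambda$, induction gives $\mathbb E\rho(\theta_t)^2\lesssim1/\Lambda=\tau^3$. Hence $\mathbb E\|H_k\|^2\lesssim\Lambda$ and $\mathbb E\|\theta_t-\theta_{k\gamma}\|^2\lesssim\gamma$.

The mean drift $\bar H(\theta)=\Lambda(\theta-\Pi\theta)-\tilde u(\theta)$ has Lipschitz constant $\lesssim\Lambda$, because $\bar S$ has Lipschitz constant $\lesssim1/\tau$. Also $\nabla\Phi_\chi-\bar H=\nabla\chi-\bar S$ and $\mathbb E\|H_k-\bar H(\theta_{k\gamma})\|^2\le R^2/b$. As $\Lambda^2\gamma=\tau$, we obtain

$$
\mathbb E\|\nabla\Phi_\chi(\theta_t)-H_k\|^2\lesssim\tau+\mathbb E\|(\nabla\chi-\bar S)(\theta_t)\|^2 .\tag{4}
$$

Let $q_t$ be the density of $\theta_t$, and let $\nu\propto e^{-\Phi_\chi}$. Put $I_t=\int\|\nabla\log q_t+\nabla\Phi_\chi\|^2q_t$. Lemma 12 of Balasubramanian et al. (2022), which builds on Vempala and Wibisono (2019), applies to a step $\theta_{k\gamma}-vH_k+\sqrt2Z_v$ with $Z$ independent of $(\theta_{k\gamma},H_k)$. It gives

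$$
\frac d{dt}{\rm KL}(q_t\,\|\,\nu)\le-\frac34I_t+\mathbb E\|\nabla\Phi_\chi(\theta_t)-H_k\|^2 .\tag{5}
$$

Their potential is twice differentiable. Ours has a Lipschitz gradient, so the integrated form of (5) extends to it by mollification.

After subtracting $U(\theta^\circ)$ from $\Phi_\chi$, we have $|\Phi_\chi-\Lambda\rho^2/2|\lesssim1+\|\theta\|$. Consequently

$$
{\rm KL}(q_0\,\|\,\nu)=\frac d2\log\frac\Lambda{2\pi e}+\mathbb E\Phi_\chi(\theta_0)+\log\int e^{-\Phi_\chi}\lesssim\frac1\tau .
$$

Average (5) over $[0,N\gamma]$, where $N\gamma=\tau^{-2}$, and use (4). The average of $I_t$ is then $\lesssim\tau+\int\|\nabla\chi-\bar S\|^2dQ_x$. Since $q$ is the average of the $q_t$, the Cauchy–Schwarz inequality gives the stated bound. The gradient of $q$ is integrable because $q\nabla\Phi_\chi$ is. ∎

## Appendix D. Proof of Theorem 2

Define

$$
\mathcal D(x)=Q_x(\Theta^c)+\int\|\nabla\ell-\bar S\|^2\,dQ_x+\int(\ell_x-\ell)_+\,dQ_x .
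$$

On $\Theta$ we have $\nabla\Phi_\ell=-\tilde u+\nabla\ell-\bar S$. Lemma 2 therefore gives

$$
\Delta(Q_x,x)\lesssim\tau^{1/2}+\mathcal D(x)^{1/2}+\mathcal D(x).
$$

Given $X=x$, the $n$ summands of $\hat{\mathcal D}$ are independent and identically distributed, with second moment $\lesssim\tau^{-4}$. Their mean is at least $\mathcal D(x)$ by Jensen's inequality, and exceeds it by $\lesssim\tau^{-2}/b+b^{-1/2}$. Hence

$$
0\le\mathbb E(\hat{\mathcal D}\mid x)-\mathcal D(x)\lesssim\tau,\qquad {\rm var}(\hat{\mathcal D}\mid x)\lesssim\tau .\tag{6}
$$

If $\mathcal D(x)>2\tau^{1/4}$, Chebyshev's inequality gives $\mathbb P(\mathcal A\mid x)\lesssim\tau^{1/2}$. Otherwise $\Delta(Q_x,x)\lesssim\tau^{1/8}$.

Put $\varepsilon_0=\varepsilon/5$ and $\Gamma=\{x:\Delta(Q_x,x)\le\varepsilon_0\}$. For $C$ large, we conclude that

$$
\mathbb P(\mathcal A,\ X\notin\Gamma)\le\varepsilon_0 .\tag{7}
$$

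With $L_0=L/(1-\varepsilon_0)$, Theorem 1 gives

$$
\pi(E\mid x)\le L_0(x)\{Q_x(E)+\varepsilon_0\}\qquad(x\in\Gamma).\tag{8}
$$

*(i)* For $x\in\Gamma$, (8) implies

$$
\pi(E\mid x)-Q_x(E)\le\pi(E\mid x)\{1-1/L_0(x)\}+\varepsilon_0 .
$$

Taking $E=\Theta$ in (8) gives $1/L_0(x)\le1+\varepsilon_0$. Thus

$$
\|\pi(\cdot\mid x)-Q_x\|_{\rm TV}\le1-1/L_0(x)+2\varepsilon_0 .\tag{9}
$$

Let $\mathcal A_0=\mathcal A\cap\{X\in\Gamma\}$ and $a=\mathbb P(\mathcal A_0)$. By the Cauchy–Schwarz inequality,

$$
\mathbb E\{\mathbf 1_{\mathcal A_0}/L_0(X)\}\ge a^2/\mathbb EL_0(X)=(1-\varepsilon_0)a^2 .
$$

So $\mathcal A_0$ contributes at most $a(1-a)+3\varepsilon_0$ to the expectation in (i). By (7), the rest of $\mathcal A$ contributes at most $\varepsilon_0$, and $a(1-a)\le\mathbb P(\mathcal A)\mathbb P(\mathcal A^c)+\varepsilon_0$.

*(ii)* Given $X$, the event $\mathcal A$ is independent of $\theta^*$. By (7) and (8), the probability in (ii) is at most $\varepsilon_0+(\alpha+\varepsilon_0)/(1-\varepsilon_0)\le\alpha+\varepsilon$.

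*(iii)* Markov's inequality gives $\mathbb P\{L_0(X)>1/\delta\}\le\delta+2\varepsilon_0$. Combine this with (7) and (8).

*(iv)* By (9) and $1-1/v\le\log v$, the error of analysis $i$ is at most $\log L_i(X_i)+\varepsilon_i$ when $X_i\in\Gamma_i$. The products $\prod_{i\le k}L_i(X_i)$ form a nonnegative martingale with mean one. By Ville's inequality they all stay below $1/\delta$ with probability at least $1-\delta$. A union bound over (7) completes the proof. ∎

## Appendix E. Proof of Theorem 3

**The auxiliary sampler.** For $\zeta\in\Theta$ let $F_\zeta^*(dy,da)=f(y\mid\zeta)\mu(dy)G_\zeta(y,da)$. By (1), $dF^*_\zeta/dF_\zeta=e^{a-\psi(\zeta)}$. The two Kullback–Leibler divergences between these laws are $\psi(\zeta)-\mathbb EA$ and $\mathbb EA'-\psi(\zeta)$, and their sum is $J(\zeta)\le\tau^2$. By Pinsker's inequality the laws are within $\tau$ in total variation. Hence, for unjittered runs at $\zeta$,

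$$
|\mathbb EA-\psi(\zeta)|\le\tau^2,\qquad\|\mathbb ES(Y)-\nabla\psi(\zeta)\|\le2R\tau .\tag{10}
$$

Using $v_+\le(e^v-1)_+$, we also have $\mathbb E\{A-\psi(\zeta)\}_+\le\tau$, and so $\mathbb E\{\psi(\zeta)-A\}_+\le2\tau$. In the same way $\mathbb E\{A'-\psi(\zeta)\}_+\le2\tau$. Thus, when the reverse run starts from a draw from $f(\cdot\mid\zeta)$,

$$
\mathbb E(A'-A)_+\le4\tau .\tag{11}
$$

**Accuracy.** The Hessian of $\psi$ is a covariance matrix of $S$, so $\nabla\psi$ is $R^2$-Lipschitz. By (10),

$$
\|\bar S-\nabla\psi\|\lesssim\tau+\rho .\tag{12}
$$

Lemma 2 then gives $\int\|\nabla q+q\nabla\Phi_\psi\|\lesssim\tau^{1/2}$.

Let $\Theta_a=\theta^\circ+(1+a)(\Theta-\theta^\circ)$. For $0<a<1$, the set $\Theta_a$ contains the $ar$-neighbourhood of $\Theta$, and $\Theta$ contains the $ar$-neighbourhood of $\Theta_{-a}$. The function $V=\Phi_\psi-\Lambda\rho^2/2$ is $3R$-Lipschitz. A change of variables therefore gives

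$$
\bigg|\frac{\int_{\Theta_a}e^{-V}}{\int_\Theta e^{-V}}-1\bigg|\lesssim|a|\qquad(|a|\le\tau^{1/2}).\tag{13}
$$

By Lemma 2 and Markov's inequality, $Q_x(\Theta_\tau^c)\lesssim\tau$. Apply Lemma 1 on $K=\Theta_\tau$, which has diameter at most $2D$. Take both potentials equal to the convex function $\Phi_\psi$, with $\sigma=\nabla\Phi_\psi$ and $\omega=1$. The lemma shows that $Q_x$ is within $\lesssim\tau^{1/2}$ in total variation of the law proportional to $e^{-\Phi_\psi}\mathbf 1_K$. By (13), that law is within $\lesssim\tau$ of $\pi(\cdot\mid x)$. Hence

$$
\sup_x\|\pi(\cdot\mid x)-Q_x\|_{\rm TV}\lesssim\tau^{1/2}.\tag{14}
$$

**Probability of an alarm.** Put $a=\tau^{1/2}$. By (13) and (14), $Q_x(\Theta_{-a}^c)\lesssim\tau^{1/2}$. This bounds the first term of $\mathcal D(x)$.

For the second term, Gaussian integration by parts gives $\mathbb E\nabla\psi(\theta+\tau\xi)=\mathbb E\{\psi(\theta+\tau\xi)\xi\}/\tau$. By (10),

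$$
|\mathbb E(A\mid\xi)-\psi(\theta+\tau\xi)|\le\tau^2+R\rho(\theta+\tau\xi).
$$

Therefore

$$
\|\nabla\ell(\theta)-\nabla\psi(\theta)\|\lesssim\tau+\mathbb E\{\rho(\theta+\tau\xi)\|\xi\|\}/\tau .
$$

For $\theta\in\Theta_{-a}$ the last term is at most $\mathbb E[\|\xi\|^2\mathbf 1\{\|\xi\|>r\tau^{-1/2}\}]\lesssim\tau$. For any $\theta$ it is $\lesssim1+\rho(\theta)/\tau$. Together with (12) and Lemma 2, this gives $\int\|\nabla\ell-\bar S\|^2dQ_x\lesssim\tau^{1/2}$.

For the third term, (14) and the bound on the log weights give

$$
\mathbb E\int(\ell_X-\ell)_+\,dQ_X\lesssim\tau^{1/2}+\mathbb E\{\ell_X(\theta^*)-\ell(\theta^*)\}_+ .
$$

By Jensen's inequality the last expectation is at most $\mathbb E(A'-A)_+$, where both runs are made at $\zeta=\Pi(\theta^*+\tau\xi)$ and the reverse run starts from $X$. Replacing the law $f(\cdot\mid\theta^*)$ of $X$ by $f(\cdot\mid\zeta)$ changes this by $\lesssim\tau$, since these laws are within $R\tau\|\xi\|$ in total variation. By (11), the expectation is $\lesssim\tau$.

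It follows from (6) that $\mathbb E\hat{\mathcal D}\lesssim\tau^{1/2}$, so $\mathbb P(\mathcal A^c)\lesssim\tau^{1/4}$. This bound and (14) are at most $\varepsilon$ for $C$ large.

**Annealed importance sampling.** Let $f_j=f(\cdot\mid j\theta/m)$ and $v=RD/m$, so that $v\le\lambda/2$. The ratio of consecutive densities lies in $[e^{-2v},e^{2v}]$.

Let $e_j$ be the $L^2(f_j)$ distance between one and the density of $Y_j$ relative to $f_j$. One transition multiplies such a distance by at most $1-\lambda$. Changing the reference density to a neighbouring one turns a distance $u$ into at most $e^vu+e^{2v}-1\le e^vu+4v$.

In the forward run, $e_0=0$ and $e_j\le e^{-\lambda/2}e_{j-1}+4v$. Hence $e_j\le12v/\lambda$. The same recursion holds for the reverse run started from $f_m$. In both runs, $\mathbb E\,\theta^\top S(Y_j)$ is therefore within $12RDv/\lambda$ of its value under $f_j$. Thus $J(\theta)\le24R^2D^2/(\lambda m)\le\tau^2$. ∎

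## Appendix F. Proof of Theorem 4

Valiant and Vazirani (1986) showed that NP = RP if a bounded-error randomized polynomial-time algorithm distinguishes unsatisfiable formulas from those with exactly one satisfying assignment.

Consider the following test of a formula. Draw $x$ uniformly and run the procedure. From a constant number of draws, estimate $Q_x(E)$ to within $\varepsilon$ with probability at least $1-\varepsilon/2$. Accept if the procedure passes and the estimate is at most $a+2\varepsilon$.

If the formula is unsatisfiable, then $X$ is uniform and the posterior equals the prior. By responsiveness, the test accepts with probability at least $1-3\varepsilon/2$.

Let $\mathcal G$ be the event that the procedure passes and $Q_x(E)\le a+3\varepsilon$. If $\mathcal G$ has probability below $1-3\varepsilon$ for uniform $x$, the test accepts with probability at most $1-5\varepsilon/2$. Were this so for every uniquely satisfiable formula with $k$ large, repeating the test would give NP = RP. So there are uniquely satisfiable formulas, with $k$ arbitrarily large, for which $\mathcal G$ has probability at least $1-3\varepsilon$ under uniform $x$.

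For such a formula, $c(\theta)=1-2^{-k}+2^{k(\theta-1)}$. At every non-satisfying $x$, the likelihood is $1/c(\theta)$, which converges boundedly to $\mathbf 1\{\theta<1\}$ for $\theta\ne1$. Hence $g(x)\to a$ and $\pi(E\mid x)\to1$, uniformly over these $x$. Under the model, the probability that $\mathcal G$ occurs and $X$ is non-satisfying is at least

$$
\{a-o(1)\}(1-3\varepsilon-2^{-k}).
$$

For large $k$ this exceeds $a-4\varepsilon$, and $\pi(E\mid X)\ge1-\varepsilon$ on that event. ∎

## References

Alquier, P., Friel, N., Everitt, R., and Boland, A. (2016). Noisy Monte Carlo: Convergence of Markov chains with approximate transition kernels. *Statistics and Computing*, 26:29–47.

Balasubramanian, K., Chewi, S., Erdogdu, M. A., Salim, A., and Zhang, M. (2022). Towards a theory of non-log-concave sampling: First-order stationarity guarantees for Langevin Monte Carlo. arXiv:2202.05214.

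Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. *Biometrika*, 76:633–642.

Bhatnagar, N., Bogdanov, A., and Mossel, E. (2011). The computational complexity of estimating MCMC convergence time. In *APPROX/RANDOM*. arXiv:1007.0089.

Brosse, N., Durmus, A., Moulines, É., and Pereyra, M. (2017). Sampling from a log-concave distribution with compact support with proximal Langevin Monte Carlo. In *Conference on Learning Theory*.

Burda, Y., Grosse, R. B., and Salakhutdinov, R. (2015). Accurate and conservative estimates of MRF log-likelihood using reverse annealing. In *AISTATS*. arXiv:1412.8566.

Cusumano-Towner, M. F. and Mansinghka, V. K. (2017). AIDE: An algorithm for measuring the accuracy of probabilistic inference algorithms. arXiv:1705.07224.

Dombowsky, A., Engelhardt, B. E., and Ramdas, A. (2026). Besag–Clifford e-values for unnormalized testing. arXiv:2603.15845.

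Gorham, J. and Mackey, L. (2017). Measuring sample quality with kernels. In *International Conference on Machine Learning*, pages 1292–1301.

Grosse, R. B., Ancha, S., and Roy, D. M. (2016). Measuring the reliability of MCMC inference with bidirectional Monte Carlo. arXiv:1606.02275.

Guo, H. and Jerrum, M. (2018). Random cluster dynamics for the Ising model is rapidly mixing. *Annals of Applied Probability*, 28:1292–1313.

Haran, M., Kang, B., and Park, J. (2026). Algorithms for models with intractable normalizing functions. arXiv:2603.17460.

Kang, B., Hughes, J., and Haran, M. (2021). Measuring sample quality in algorithms for intractable normalizing function problems. arXiv:2109.05121.

Liang, F. (2010). A double Metropolis–Hastings sampler for spatial models with intractable normalizing constants. *Journal of Statistical Computation and Simulation*, 80:1007–1022.

Lovász, L. and Simonovits, M. (1993). Random walks in a convex body and an improved volume algorithm. *Random Structures & Algorithms*, 4:359–412.

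Neal, R. M. (2001). Annealed importance sampling. *Statistics and Computing*, 11:125–139.

Valiant, L. G. and Vazirani, V. V. (1986). NP is as easy as detecting unique solutions. *Theoretical Computer Science*, 47:85–93.

Vempala, S. S. and Wibisono, A. (2019). Rapid convergence of the unadjusted Langevin algorithm: Isoperimetry suffices. arXiv:1903.08568.
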